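\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ {\rule{0.5em}{0.5em}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Arithmetic codings for Salem automorphisms of the torus are never
onto\footnote{{\em Key words and phrases}: Salem number, arithmetic coding,
pseudo-cover, $\beta$-expansion, tiling of the line.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be a Salem number and $\alpha$ the toral automorphism given by the
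companion matrix of its minimal polynomial. The arithmetic coding of $\alpha$
takes a two-sided $\beta$-expansion $\bar\varepsilon$ and a vector
$\mathbf w$ of the central subspace to the point
\[
\Bigl(\sum_{k\ge0}\varepsilon_k\beta^{-k}\Bigr)\mathbf e_u
-\Bigl(\sum_{k<0}\varepsilon_k\beta^{k}\Bigr)\mathbf e_s+\mathbf w
\]
of the torus, where $\mathbf e_u$ and $\mathbf e_s$ are an expanding and a
contracting eigenvector. Lindenstrauss and Schmidt asked whether this mapping
is onto, that is, whether the two-sided $\beta$-shift is a pseudo-cover of
$\alpha$. We show that the answer is negative for every Salem number: the image
is meagre and has Haar measure zero. The reason is that the $\beta$-expansions,
when read backwards, fill only a null subset of the line. Nothing is assumed
about the expansion of $1$. As an application, the numbers with a purely
periodic $\beta$-expansion have density zero in $\Q(\beta)$, in contrast with
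the Pisot case.
\end{abstract}

\section{Introduction}

Let $\beta>1$ be a \textit{Salem number}, i.e., an algebraic integer of degree
$m\ge4$ whose other conjugates are $\lambda:=\beta^{-1}$ and $m-2$ numbers of
modulus one. Let $\alpha$ be the automorphism of $\mathbb T^m$ given by the
companion matrix of its minimal polynomial. It is ergodic but not hyperbolic:
we have $\R^m=L_u\oplus L_c\oplus L_s$, where the lines $L_u$ and $L_s$
correspond to $\beta$ and $\lambda$, and the \textit{central subspace} $L_c$ to
the remaining eigenvalues. We are going to determine how much of the torus can
be described by expansions in base $\beta$.

Put $Tx=\beta x\bmod1$ for $x\in[0,1)$. The $\beta$-expansion of $x$ has the
digits $[\beta T^{k-1}x]$, $k\ge1$. Let $d=(d_1,d_2,\dots)$ be the limit of
these expansions as $x\uparrow1$. Then $\sum d_j\lambda^j=1$, infinitely many
$d_j$ are nonzero, and no shift of $d$ exceeds $d$ lexicographically. The
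\textit{two-sided $\beta$-compactum} $X_\beta$ consists of the sequences
$(\varepsilon_k)_{k\in\Z}$ of nonnegative integers none of whose right tails
exceeds $d$. A finite word is \textit{admissible} if it occurs in $X_\beta$
(see \cite{Pa}).

Fix $\mathbf e_u\in L_u$ and $\mathbf e_s\in L_s$, and define
$\varphi:X_\beta\times L_c\to\mathbb T^m$ by
\begin{equation}\label{phi}
\varphi(\bar\varepsilon,\mathbf w)=
\Bigl(\sum_{k\ge0}\varepsilon_k\beta^{-k}\Bigr)\mathbf e_u
-\Bigl(\sum_{k<0}\varepsilon_k\beta^{k}\Bigr)\mathbf e_s+\mathbf w
\ \bmod\Z^m .
\end{equation}
When $\mathbf e_u$ and $\mathbf e_s$ are the components of the vector
$(1,0,\dots,0)$, this is the mapping $\tilde\xi$ of Lindenstrauss and Schmidt
\cite{LS}. It intertwines $\alpha$ with an extension of the shift by isometries
of $L_c$.

The mapping is modelled on the coding of Pisot automorphisms by homoclinic
points, which goes back to Vershik \cite{Ve}. For a Pisot unit there is no
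central subspace, and the coding is onto. Its bijectivity a.e.\ was proved by
Sidorov and Vershik \cite{SV} for $m=2$, by Schmidt \cite{Sch00} for finitary
$\beta$, and by Sidorov \cite{Si} for weakly finitary $\beta$. Barge \cite{Ba}
later showed that all Pisot numbers are weakly finitary.

Much less is known in the Salem case. It is shown in \cite{LS} that $\varphi$
preserves the entropy of invariant probability measures, and that the measures
so obtained on $\mathbb T^m$ have entropies arbitrarily close to $\log\beta$
but do not include the Haar measure. It is also noted there that the image of
$\varphi$ has full Hausdorff dimension. This led to the following problem,
which to our knowledge has not been decided for any Salem number.

\medskip\noindent\textbf{Question} (\cite[Question~2]{LS}). Is $\varphi$ onto?
In the terminology of \cite{LS}, is $X_\beta$ a \textit{pseudo-cover} of the
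torus?

\medskip
Before answering it we collect some facts about admissible words. The field
$\Q(\beta)$ has an automorphism $x\mapsto x'$ with $\beta'=\lambda$, and it
preserves the ring $\Z[\beta]=\Z[\lambda]$. We use the same letter for a word
$A=a_1\dots a_n$ and for its value, so that
\[
A=\sum_{i=1}^na_i\beta^{n-i},\qquad A'=\sum_{i=1}^na_i\lambda^{n-i}.
\]

A \textit{loop} is a word $d_1\dots d_ja$ with $j\ge0$ and $0\le a<d_{j+1}$.
In particular, $0$ is a loop. By \cite{Pa}, a word $A$ is admissible if and
only if it is a concatenation of loops followed by a possibly empty word
$d_1\dots d_j$. We call $j$ the \textit{state} of $A$. It is the length of the
longest suffix of $A$ which is a prefix of $d$, since a longer one would
produce a shift of $d$ exceeding $d$. Put
\[
t(A)=\sum_{i\ge1}d_{j+i}\lambda^i\in(0,1].
\]
The greedy algorithm writes every $x\in[0,\beta^n)$ uniquely as
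\begin{equation}\label{dec}
x=A+y,\qquad A\text{ admissible of length }n,\quad 0\le y<t(A),
\end{equation}
and $y=T^n(\lambda^nx)$. Conversely, every such sum lies in $[0,\beta^n)$. For
$u\in[0,1)$ we denote by $A_n(u)=\beta^nu-T^nu$ the word formed by the first
$n$ digits of $u$.

For a left-infinite sequence of digits $v=\dots v_{-1}v_0$ put
\[
s(v)=\sum_{i\ge0}v_{-i}\lambda^i\in[0,M],\qquad M:=\beta/(1-\lambda).
\]
If $A$ has length $n$, then $s(vA)=A'+\lambda^ns(v)$. The main object of the
paper is the compact set
\[
F_\beta=\{s(v):\text{all finite suffixes of }v\text{ are admissible}\}.
\]

\begin{definition}
A \textbf{past} is a left-infinite concatenation of loops followed by a
possibly empty word $d_1\dots d_j$.
\end{definition}

The state $j$ of a past $v$ and the number $t(v)$ are defined as for words.
The description of the state by suffixes shows that a past splits into loops
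in only one way. Let $\PP$ be the set of all pasts and $\PP_0$ the set of those
of state $0$. Put
\[
K=s(\PP_0),\qquad \PP(y)=\{v\in\PP:t(v)>y\},\qquad R(y)=s(\PP(y)).
\]
Thus $K\subset R(y)\subset[0,M]$ for $y\in[0,1)$, and $\lambda K\subset K$.
These sets are analytic, hence Lebesgue measurable. We write $\LL$ for the
Lebesgue measure on the line.

\begin{lemma}\label{basic}
{\rm(a)} If $\LL(K)=0$, then $\LL(F_\beta)=0$.

{\rm(b)} For $z\in[0,1)$ and $n\ge1$, the set $\PP(z)$ is the disjoint union
of the sets $\PP(y)A_n(y)$ over all $y\in[0,1)$ with $T^ny=z$.
\end{lemma}

\begin{proof}
(a) For the sequences ending in $d_1\dots d_j$, the values of $s$ lie in an
interval of length $M\lambda^j$. By the Borel--Cantelli lemma, the sequences
which do so for infinitely many $j$ have a null image under $s$. The same holds
after appending finite words to them. For any other sequence with admissible
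suffixes, the state at each position stabilises as we read from further and
further to the left, so this sequence is a past. Finally, $s(\PP)$ is a
countable union of affine images of $K$.

(b) Deleting the last digit of a past gives a past. If $v$ is a past and $a$ is
a digit, then $va$ is a past if and only if $\beta t(v)-a>0$, and in that case
\begin{equation}\label{tva}
t(va)=\min\{1,\beta t(v)-a\}.
\end{equation}
Hence $va\in\PP(z)$ if and only if $\lambda(a+z)<t(v)$. This is the case
$n=1$, and the general case follows by induction.
\end{proof}

\section{Statement of the main theorem and the first three steps}

\begin{theorem}\label{main}
For every Salem number $\beta$ the set $F_\beta$ has Lebesgue measure zero.
The image of the mapping {\rm(\ref{phi})} is meagre and has Haar measure zero.
In particular, $X_\beta$ is not a pseudo-cover of the torus.
\end{theorem}

\noindent\textbf{Remark.} The proof rests on the idea of Sidorov \cite{Si}:
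an arithmetic coding is governed by whether the addition of an element of
$\Z[\beta]$ leaves the tail of a typical expansion unchanged. In \cite{Si} this
tail property is deduced from weak finiteness and implies bijectivity. We shall
deduce it, for all small elements of an ideal of $\Z[\beta]$, from the
assumption $\LL(F_\beta)>0$. It will then contradict that assumption.

Several other ingredients are borrowed. The tiles below are the analogue of the
dual tiles of Thurston \cite{Th} and Akiyama \cite{Ak}. Magnifying a
self-similar set at a density point is a standard device, see
\cite{BG,Ke}. So is the comparison of two tilings of the line at the leftmost
place where they differ, see \cite{LW}. Bernoulli convolutions at quartic Salem
numbers were recently shown to be singular \cite{OA} and of dimension less than
one \cite{CFMZ}. Those results concern independent digits and degree four, and
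we do not use them.

\medskip
By Lemma~\ref{basic}(a), the first assertion of the theorem will follow from
$\LL(K)=0$. Until the end of the proof we \textbf{assume that} $\LL(K)>0$.

\medskip
\noindent\textbf{Step 1 (a typical point has one past).}

\begin{lemma}\label{inj}
Almost every real number is the image under $s$ of at most one past. Hence the
images of disjoint sets of pasts have a null intersection.
\end{lemma}

\begin{proof}
The set $K$ is the union of the sets $A'+\lambda^{n(A)}K$, where $A$ runs over
the loops and $n(A)$ is the length of $A$. Since
$\sum_A\lambda^{n(A)}=\sum_jd_j\lambda^j=1$, these sets are disjoint mod $0$.
By iteration, almost every point of $K$ comes from only one element of $\PP_0$.

Suppose that two different pasts have the same image $x$. Since $d$ has
infinitely many nonzero digits, both of them fall into $\PP_0$ when
sufficiently many zeros are appended. So $\lambda^nx$ lies in the exceptional
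null set for some $n$.
\end{proof}

\medskip
\noindent\textbf{Step 2 (tilings of the line).} For $x,y\in[0,1)$ we write
$x\sim y$ if $T^nx=T^ny$ for some $n$, i.e., if the two expansions have the
same tail. In that case $y-x\in\Z[\beta]$. For $u\in[0,1)$ put
\[
\Lambda(u)=\{\gamma\in\Z[\beta]:u+\gamma\in[0,1),\ u+\gamma\sim u\}.
\]
For any $\gamma\in\Z[\beta]$ with $u+\gamma\in[0,1)$ define the \textit{tile}
\[
D_u(\gamma)=\gamma'+R(u+\gamma).
\]

\begin{lemma}\label{tiling}
For every $u$ the tiles $D_u(\gamma)$, $\gamma\in\Lambda(u)$, are disjoint
mod $0$, and every bounded interval contains only finitely many of the points
$\gamma'$, $\gamma\in\Lambda(u)$. For a.e.\ $u$ these tiles cover $\R$ mod $0$.
\end{lemma}

\begin{proof}
If $T^n(u+\gamma)=T^nu$, then $A_n(u+\gamma)=A_n(u)+\beta^n\gamma$, whence
\[
A_n(u)'+\lambda^nD_u(\gamma)=s\bigl(\PP(u+\gamma)A_n(u+\gamma)\bigr).
\]
By Lemmas~\ref{basic}(b) and \ref{inj}, the tiles of all such $\gamma$ are
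disjoint mod $0$, and their union is
\begin{equation}\label{blow}
\beta^n\bigl(R(T^nu)-A_n(u)'\bigr).
\end{equation}
This proves the disjointness. The finiteness follows, because $D_u(\gamma)$
lies in $[\gamma',\gamma'+M]$ and has measure at least $\LL(K)$.

Fix $L>0$, and let $\Delta(u)$ be the measure of the part of $[-L,L]$ which is
not covered. On the set $\mathcal R=\{(z,x):z\in[0,1),\ x\in R(z)\}$ define
\[
g_n(z,x)=\beta^n\LL\bigl([x-(L+M)\lambda^n,\,x+(L+M)\lambda^n]\setminus
R(z)\bigr).
\]
These functions are uniformly bounded, and they tend to $0$ a.e.\ by the
Lebesgue density theorem. Consider the mapping
\[
\Phi_n:[0,1)\times K\to\mathcal R,\qquad
\Phi_n(u,x)=(T^nu,\ A_n(u)'+\lambda^nx).
\]
It is piecewise affine with Jacobian $1$, and it is injective mod $0$ by the
first part of the proof. Since the tiles cover the set (\ref{blow}), we have
$\Delta(u)\le g_n(\Phi_n(u,x))$ for all $x\in K$. Therefore
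\[
\LL(K)\int_0^1\Delta(u)\,du\le\iint_{\mathcal R}g_n\longrightarrow0 .
\]
\end{proof}

\medskip
\noindent\textbf{Step 3 (a common subdivision for two values of $u$).} Fix
$0<u_1<u_2<1$ with $u_1\notin\Z[\beta]$ and
\[
h:=u_2-u_1<\min\{1,\beta-1\}.
\]
We shall cut the tiles for $u_1$ and for $u_2$ into pieces taken from one and
the same family. The pieces record the carry produced by adding $h$.

If $v$ is a nonempty concatenation of loops, finite or left-infinite, let $v^+$
be obtained from $v$ by increasing its last digit by one. This is again an
admissible word or a past. Every admissible word or past which contains a
nonzero digit is uniquely of the form $v^+0^j$ with $j\ge0$. Put
\[
Q_j(y)=\{v\in\PP_0:t(v^+0^j)>y\}.
\]
The intervals $[h,1)$ and $[\beta^j,\beta^j+h)$, $j\ge0$, are pairwise
disjoint. We call $\eta\in\Z[\beta]$ an \textit{index} if $u_2+\eta$ belongs to
one of them. To every index we attach a \textit{piece} $E_\eta\subset\R$, a
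\textit{level}, a \textit{source} and a \textit{target}.

\begin{enumerate}
\item Let $u_2+\eta\in[h,1)$. Then $E_\eta=\eta'+R(u_2+\eta)$. The level is
$0$, and the source and the target are both $\eta$.

\item Let $u_2+\eta=\beta^j+y$ with $0\le y<h$. Then
$u_1+\eta\in[0,\beta^j)$, and we write $u_1+\eta=A+y_1$ as in (\ref{dec}), with
$A$ of length $j$. We put $E_\eta=\eta'+\lambda^js(Q_j(y))$. The level is $j$,
the source is $\gamma_1=\eta-A$, and the target is $\gamma_2=\eta-\beta^j$.
\end{enumerate}

In the second case $u_1+\gamma_1=y_1$, $u_2+\gamma_2=y$, and
\begin{equation}\label{two}
E_\eta=\gamma_1'+s\bigl(Q_j(y)A\bigr)
=\gamma_2'+s\bigl(\{v^+0^j:v\in Q_j(y)\}\bigr).
\end{equation}

\begin{lemma}\label{pieces}
{\rm(a)} If $\eta$ has level $j$, then
\[
\eta'+\lambda^{j+1}K\subset E_\eta\subset[\eta',\eta'+M\lambda^j].
\]
In particular, $\eta'$ is the essential infimum of $E_\eta$.

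{\rm(b)} Every tile $D_{u_2}(\gamma)$ is partitioned mod $0$ by the pieces with
target $\gamma$. Their indices are $\gamma$ alone if $u_2+\gamma\ge h$, and
$\gamma+\beta^j$, $j\ge0$, if $u_2+\gamma<h$.

{\rm(c)} Every tile $D_{u_1}(\gamma)$ is partitioned mod $0$ by the pieces with
source $\gamma$. At most $2+h/(u_1+\gamma)$ of them have any given level.
\end{lemma}

\begin{proof}
(a) Only the first inclusion for an index of the second kind needs comment. If
$v\in\PP_0$, then $(v0)^+0^j=v10^j$, and (\ref{tva}) gives
$t(v10^j)\ge\min\{1,\beta-1\}>y$. Hence $\PP_00\subset Q_j(y)$.

(b) In the first case there is nothing to prove. In the second, sort the
nonzero pasts in $\PP(u_2+\gamma)$ by the number of their final zeros, and use
(\ref{two}) and Lemma~\ref{inj}.

(c) Put $y_1=u_1+\gamma$; it is positive since $u_1\notin\Z[\beta]$. Let $N_j$
be the set of admissible words $A$ of length $j$ such that
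\[
t(A)>y_1\quad\text{and}\quad y(A):=A+y_1+h-\beta^j\ge0 .
\]
The pieces with source $\gamma$ are $\gamma'+R(y_1+h)$, if $y_1+h<1$, and the
sets $\gamma'+s(Q_j(y(A))A)$ with $j\ge0$, $A\in N_j$. The values of the words
in $N_j$ lie in an interval of length $h$ and differ by more than $y_1$. Hence
$\#N_j\le1+h/y_1$, which proves the bound.

The sets $\PP(y_1+h)$ and $Q_j(y(A))A$ are contained in $\PP(y_1)$. By
Lemma~\ref{inj} it remains to show that they are disjoint and cover $\PP(y_1)$
up to a set with a null image.

By the Borel--Cantelli lemma we may discard the pasts which end in a word of
$N_j$ for infinitely many $j$. Let $w$ be any other past in $\PP(y_1)$. Take a
suffix $C$ of $w$ which starts at the beginning of a loop and whose length $n$
is so large that $C\notin N_n$. Since $t(C)=t(w)>y_1$, we have
$C+y_1+h<\beta^n$. Write
\begin{equation}\label{carry}
C+y_1+h=\widetilde C+y
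\end{equation}
as in (\ref{dec}). If $\widetilde C=C$, then $w\in\PP(y_1+h)$.

Otherwise $\widetilde C\ge C+t(C)>C+y_1$, so $y<h$. Write
$\widetilde C=C_0^+0^j$, where $C_0$ is a concatenation of loops. Then
\[
C+y_1=\beta^jC_0+(\beta^j+y-h),\qquad 0\le\beta^j+y-h<\beta^j.
\]
Since $C_0$ has state $0$, the uniqueness in (\ref{dec}) shows that $C=C_0A$,
where $A\in N_j$ and $y(A)=y$. Thus $w=vA$ with $v\in\PP_0$, and
$t(v^+0^j)=t(\widetilde C)>y$. This means that $w\in Q_j(y(A))A$.

Conversely, let $w$ be a past and $C$ a sufficiently long suffix of $w$
starting at the beginning of a loop. If $w\in\PP(y_1+h)$, then (\ref{carry})
holds with $\widetilde C=C$. If $w\in Q_j(y(A))A$, then $C=C_0A$ and
(\ref{carry}) holds with $\widetilde C=C_0^+0^j\ne C$. In the latter case $j$
is the number of final zeros of $\widetilde C$, and $A$ is the suffix of $w$ of
length $j$. So the sets are disjoint.
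\end{proof}

\smallskip\noindent\textbf{Conclusion.} For typical $u_1$ and $u_2$ we now have
two partitions of the line into pieces from the same family. Since
$\eta\mapsto\eta'$ is injective, a piece is determined by the position of its
left end. We shall see that if the two partitions almost agree on a long
interval, then they agree everywhere to the right of it.

\section{The remaining steps of the proof and examples}

\noindent\textbf{Step 4 (the tilings agree on a half-line).}

\begin{proposition}\label{agree}
There exist an interval $I\subset[0,1)$ and a set $U\subset I$ of full measure
with the following property. Let $u_1,u_2\in U$ and $\gamma\in\Z[\beta]$, and
suppose that $\gamma'>1$ and $u_1+\gamma,\,u_2+\gamma\in[0,1)$. Then
\[
\gamma\in\Lambda(u_1)\iff\gamma\in\Lambda(u_2).
\]
\end{proposition}

\begin{proof}
\textit{Choice of the interval.} Put $\delta=\LL(K)/(4M\beta)$. Take
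$v\in\PP_0$ such that $s(v)$ is a density point of $K$. Let $W$ be a suffix of
$v$ consisting of loops, and let $n$ be its length, so that
$|s(v)-W'|\le M\lambda^n$. If $n$ is large enough, then
$\lambda^n<\min\{1,\beta-1\}$ and the set $S=\beta^n(K-W')$ satisfies
\begin{equation}\label{dense}
\LL\bigl([-M,M+1]\setminus S\bigr)<\delta .
\end{equation}
Let $I=\lambda^n(W+[0,1))$. Let $U$ consist of those
$u\in I\setminus\Z[\beta]$ for which the tiles of Lemma~\ref{tiling} cover
$\R$ mod $0$.

Fix $u_1<u_2$ in $U$, and use the notation of Step~3. Let $\mathcal S_1$ be the
set of indices whose source is in $\Lambda(u_1)$, and $\mathcal S_2$ the set of
indices whose target is in $\Lambda(u_2)$. By Lemmas~\ref{tiling} and
\ref{pieces}, for $i=1,2$ the pieces $E_\eta$, $\eta\in\mathcal S_i$, partition
$\R$ mod $0$. We call an index, or its piece, \textit{good} if it belongs to
both sets, and \textit{bad} if it belongs to exactly one.

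The element $\gamma$ in the statement is an index of the first kind, and it is
its own source and target. So it suffices to prove that there is no bad index
$\eta$ with $\eta'>1$.

\textit{A point which no bad piece straddles.} We claim that $S$ is covered by
good pieces. Let $w\in\PP_0$, write $w=\tilde wB$ with $B$ of length $n$, and
put $\gamma=\lambda^n(B-W)$. Let $u=\lambda^n(W+z)\in I$, so that $T^nu=z$.
Since $w\in\PP(z)$, Lemma~\ref{basic}(b) shows that the point
$\lambda^n(B+z)=u+\gamma$ lies in $[0,1)$, that $T^n(u+\gamma)=z$, and that
$\tilde w\in\PP(u+\gamma)$. This holds for both $u=u_1$ and $u=u_2$. Hence
$\gamma$ is a good index of the first kind, and
\[
\beta^n(s(w)-W')=\gamma'+s(\tilde w)\in E_\gamma ,
\]
as claimed.

For an index $\eta$ of level $j$ put $H_\eta=[\eta',\eta'+M\lambda^j]$. By
Lemma~\ref{pieces}(a),
\[
\LL(H_\eta)\le M\beta\,\LL(E_\eta)/\LL(K).
\]
If $\eta$ is bad and $H_\eta$ meets $[0,1]$, then $E_\eta$ is contained mod $0$
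in $[-M,M+1]\setminus S$. Apply (\ref{dense}) to each of the two partitions.
It follows that the total length of all such $H_\eta$ is at most
$2M\beta\delta/\LL(K)=1/2$. So there is a point $q\in[0,1]$ which belongs to no
$H_\eta$ with $\eta$ bad.

\textit{The leftmost bad point.} Let $\mathcal B_i$ be the set of bad indices
$\eta\in\mathcal S_i$ with $\eta'>q$. By the choice of $q$, the pieces of
$\mathcal B_1$ and the pieces of $\mathcal B_2$ have the same union mod $0$,
namely the part of $(q,\infty)$ not covered by good pieces. Denote it by $Y$.
Suppose that $\LL(Y)>0$, and let $p$ be the essential infimum of $Y$. By
Lemma~\ref{pieces}(a),
\[
p=\inf\{\eta':\eta\in\mathcal B_1\}=\inf\{\eta':\eta\in\mathcal B_2\}.
\]
Only finitely many tiles $D_{u_2}(\gamma)$, $\gamma\in\Lambda(u_2)$, meet a
bounded interval. Therefore Lemma~\ref{pieces}(b) shows that $p=\zeta'$ for
some $\zeta\in\Z[\beta]$, and that one of the following holds.
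\begin{enumerate}
\item[(i)] $\zeta\in\mathcal B_2$. In this case $u_2+\zeta\ge h$.
\item[(ii)] $\zeta\in\Lambda(u_2)$, $u_2+\zeta<h$, and
$\zeta+\beta^k\in\mathcal B_2$ for infinitely many $k$.
\end{enumerate}
In case (i) the set $Y$ contains $p+\lambda^kK$ mod $0$ for all large $k$. In
case (ii) it contains $p+\lambda^k+\lambda^{k+1}K$ mod $0$ for infinitely many
$k$. Thus in both cases
\begin{equation}\label{mass}
\LL\bigl(Y\cap[p,p+(M+1)\lambda^k]\bigr)\ge\lambda^{k+1}\LL(K)
\quad\text{for infinitely many }k .
\end{equation}
Moreover, no $\eta\in\mathcal B_1$ has $\eta'=p$. Indeed, such an $\eta$ would
equal $\zeta$; but in case (i) $\zeta\notin\mathcal S_1$, and in case (ii)
$\zeta$ is not an index at all.

\textit{The norm argument.} Consider the pieces of $\mathcal B_1$ which meet
$[p,p+M+1]$. Their sources belong to a finite set, by Lemma~\ref{tiling}. By
Lemma~\ref{pieces}(c), the number of these pieces on each level is bounded.
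Hence those of level at least $j$ have total measure $O(\lambda^j)$. Here and
below the implied constants do not depend on $j$ or $k$.

Comparing this with (\ref{mass}), we find a constant $k_0$ and, for infinitely
many $k$, an index $\eta\in\mathcal B_1$ of some level $j\le k+k_0$ such that
\[
p<\eta'\le p+(M+1)\lambda^k .
\]
As each level contains finitely many of the pieces in question,
$j\to\infty$ as $k\to\infty$. In particular, $\eta$ is of the second kind. Let
$\gamma_1$ be its source and
\[
\gamma_2=\eta-\beta^j=\gamma_1+A-\beta^j
\]
its target, where $A$ is a word of length $j$. We estimate the conjugates of
$\gamma_2-\zeta\in\Z[\beta]$.
\begin{itemize}
\item We have $\gamma_2-\zeta=O(1)$, because $u_2+\gamma_2\in[0,h)$.
\item We have $(\gamma_2-\zeta)'=\eta'-\lambda^j-p=O(\lambda^j)$.
\item Each of the other $m-2$ conjugates is $O(j)$. Indeed, $\gamma_1$ belongs
to a finite set, and the corresponding conjugate of $\beta$ has modulus one.
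\end{itemize}
So the norm of the algebraic integer $\gamma_2-\zeta$ is
$O(j^{m-2}\lambda^j)$, and therefore $\gamma_2=\zeta$ for large $k$.

Then $u_2+\zeta<h$, so we are in case (ii) and $\gamma_2\in\Lambda(u_2)$. Thus
$\eta\in\mathcal S_2$, which contradicts $\eta\in\mathcal B_1$. We conclude
that $\LL(Y)=0$. Since every piece has positive measure, there is no bad index
with $\eta'>q$.
\end{proof}

\medskip
\noindent\textbf{Step 5 (translations which preserve tails).}

\begin{lemma}\label{ideal}
There is a nonzero ideal $\mathfrak a\subset\Z[\beta]$ such that
$u+\theta\sim u$ for a.e.\ $u\in[1/4,3/4]$ and all $\theta\in\mathfrak a$ with
$|\theta|<1/4$.
\end{lemma}

\begin{proof}
Take $u_0\in U$ and $\rho>0$ with $(u_0-\rho,u_0+\rho)\subset I$. The tiles for
$u_0$ cover the line mod $0$, so infinitely many $\gamma\in\Lambda(u_0)$ have
$\gamma'>1$. Let $y_*\in[0,1]$ be an accumulation point of the corresponding
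numbers $u_0+\gamma$. Choose a concatenation of loops $B$, of length $n$, such
that the closure of
\[
J=\lambda^n(B+[0,1))
\]
lies in $(0,1)\cap(y_*-\rho/2,y_*+\rho/2)$. This is possible because any
admissible word becomes a concatenation of loops when enough zeros are
appended.

Take two different elements $\gamma_1,\gamma_2$ as above for which
$u_0+\gamma_1$ and $u_0+\gamma_2$ are within $\rho/2$ of $y_*$. We take them so
close to each other that $\kappa=\gamma_2-\gamma_1$ satisfies
\[
J+\kappa\subset(0,1)\quad\text{and}\quad\beta^{n+m}|\kappa|<1/4 .
\]
For a.e.\ $y\in J$ the point $u=y-\gamma_1$ belongs to $U$. Also
$u+\gamma_1=y$ and $u+\gamma_2=y+\kappa$ lie in $[0,1)$. By
Proposition~\ref{agree}, $\gamma_1,\gamma_2\in\Lambda(u)$. Hence
$y\sim y+\kappa$ for a.e.\ $y\in J$.

For $0\le i<m$, the mapping $T^{n+i}$ takes the subinterval of $J$ given by the
word $B0^i$ affinely onto $[0,1)$. It preserves the relation $\sim$.
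Consequently, for $\kappa_i=\beta^{n+i}\kappa$ and either choice of sign,
\begin{equation}\label{gen}
x\sim x\pm\kappa_i\quad\text{for a.e.\ }x\text{ such that }
x,\ x\pm\kappa_i\in[0,1).
\end{equation}
The numbers $\kappa_0,\dots,\kappa_{m-1}$ generate the ideal
$\mathfrak a=\kappa\Z[\beta]$ as a group.

Let $\theta\in\mathfrak a$ and $|\theta|<1/4$. Write $\theta$ as a sum of terms
$\pm\kappa_i$. Order them so that each term has the sign opposite to that of
the preceding partial sum, for as long as this is possible. After that the
partial sums move monotonically to $\theta$. All partial sums then lie in
$(-1/4,1/4)$, and repeated use of (\ref{gen}) gives $u\sim u+\theta$ for a.e.\
$u\in[1/4,3/4]$. As $\mathfrak a$ is countable, the lemma follows.
\end{proof}

\medskip
\noindent\textbf{End of the proof of Theorem~\ref{main}.} The ideal
$\mathfrak a$ is a free abelian group of rank $m>2$. Therefore its image in
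$\R^2$ under the injective homomorphism $\theta\mapsto(\theta,\theta')$ is not
discrete, and infinitely many $\theta\in\mathfrak a$ satisfy $|\theta|<1/4$ and
$|\theta'|<1$. By Lemma~\ref{ideal} all of them belong to $\Lambda(u)$ for
a.e.\ $u\in[1/4,3/4]$. This contradicts the finiteness assertion of
Lemma~\ref{tiling}. Hence $\LL(K)=0$, and $\LL(F_\beta)=0$ by
Lemma~\ref{basic}(a).

In (\ref{phi}) we have $\sum_{k<0}\varepsilon_k\beta^k\in\lambda F_\beta$. So
the image of $\varphi$ is contained in the projection to the torus of
\[
L_u+L_c-\lambda F_\beta\,\mathbf e_s .
\]
This is a countable union of compact null sets, and a compact null set is
nowhere dense. The theorem is proved.

\medskip
The following examples show the role of the hypotheses. The definitions of
$F_\beta$ and $K$ make sense for any non-integral $\beta>1$.

\medskip
\noindent\textbf{Example 1.} Let $\beta^2=r\beta-1$ with $r\ge3$. Here
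$\lambda$ is again a conjugate of $\beta$, but $m=2$. The digits run from $0$
to $r-1$, and the minimal forbidden words are $(r-1)(r-2)^k(r-1)$, $k\ge0$. They
are palindromes, so the admissible words are closed under reversal and
$F_\beta=[0,\beta]$. Steps 1--5 are valid for these numbers. Only the final
contradiction, which needs $m>2$, is lost.

\medskip
\noindent\textbf{Example 2.} Let $\beta=1.7220\ldots$ be the Salem root of
$x^4-x^3-x^2-x+1$. Then $d=1(100)^\infty$, and the loops are $0$ and
$1(100)^k0$, $k\ge0$. So $K$ is self-similar with ratios $\lambda$ and
$\lambda^{3k+2}$, $k\ge0$, whose sum is $1$. There are no exact overlaps, since
$A'=B'$ implies $A=B$. Nevertheless $K$ is a null set.

\medskip
\noindent\textbf{Example 3.} Let $\beta=1.8019\ldots$ be the largest root of
$x^3-x^2-2x+1$, which is neither Pisot nor Salem. Then $d=1(10)^\infty$, and
the loops are $0$ and $1(10)^k0$, $k\ge0$. Let $J=[0,\beta-1]$. The loop $0$
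maps $J$ onto $[0,1-\lambda]$. The other loops map it onto the intervals
$\lambda g^k([1,2-\lambda])$, where $g(x)=\lambda+\lambda^2x$. We have
\[
g(2-\lambda)=1,\qquad g(\beta-1)=\beta-1,\qquad\lambda(2-\lambda)=\beta-1,
\]
so these intervals fill $(1-\lambda,\beta-1]$. Thus $J\subset K$. This shows
that Theorem~\ref{main} cannot follow from the combinatorics of $\beta$-shifts
alone.

\section{General codings and some arithmetic consequences}

From now on $\beta$ is again a Salem number. The vectors $\mathbf e_u$ and
$\mathbf e_s$ in Theorem~\ref{main} are arbitrary. So nothing is gained by
replacing $(1,0,\dots,0)$ with another integer vector, or by using several
codings at once.

\begin{corollary}
The images of the mappings {\rm(\ref{phi})}, taken for the components
$\mathbf e_u,\mathbf e_s$ of all vectors in $\Z^m$, together form a meagre set
of Haar measure zero.
\end{corollary}

For two different admissible words of length $n$, the values $A'$ and $B'$ are
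different. They have no separation at the natural scale $\lambda^n$, however.

\begin{corollary}
For every $\delta>0$ there exist $n$ and admissible words $A,B$ of length $n$
such that $0<|A'-B'|<\delta\lambda^n$.
\end{corollary}

\begin{proof}
We may assume that $\delta<M$. Let $F^{(n)}$ be the union of the intervals
$[A',A'+M\lambda^n]$ over the admissible words of length $n$. These compact
sets decrease to $F_\beta$. By (\ref{dec}) there are at least $\beta^n$ such
words. If the assertion failed, we would have $\LL(F^{(n)})\ge\delta$ for all
$n$, and hence $\LL(F_\beta)\ge\delta$.
\end{proof}

\medskip
We turn to periodic expansions. For a Pisot unit, Ito and Rao \cite{IR} showed
that $x\in\Q(\beta)\cap[0,1)$ has a purely periodic expansion exactly when the
vector of its conjugates lies in a certain bounded set with nonempty interior.
So purely periodic expansions occur with positive density. For Salem numbers
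the picture is different.

Fix an integer $q\ge1$. Let $\Omega_r$ be the set of $x\in q^{-1}\Z[\beta]$
such that $x\in[0,1)$, $-x'\in[0,M]$, and all other conjugates of $x$ are at
most $r$ in modulus. The proof below shows that the condition on $x'$ is
necessary for pure periodicity.

\begin{theorem}
As $r\to\infty$, the proportion of the elements of $\Omega_r$ whose
$\beta$-expansion is purely periodic tends to zero.
\end{theorem}

\begin{proof}
Let the expansion of $x$ be purely periodic, with period $A$ of length $n$.
Then $x=A/(\beta^n-1)$, whence
\[
-x'=A'/(1-\lambda^n)=s(\dots AAA)\in F_\beta .
\]

We use the uniform distribution theorem for cut-and-project sets \cite{Schl}.
It says the following. Suppose that a lattice in $\R^a\times\R^b$ projects
injectively to $\R^a$ and densely to $\R^b$. Let $G\subset\R^a$ be a convex
body and $Q\subset\R^b$ a box. Then the number of lattice points in
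$rG\times Q$ is asymptotic to the volume of this set divided by the covolume of
the lattice.

We apply this to the Minkowski embedding of $q^{-1}\Z[\beta]$, taking $\R^b$ to
be the plane of the pairs $(x,-x')$. The projection to this plane is dense.
Indeed, its closure is a non-discrete closed subgroup invariant under
$\mathrm{diag}(\beta,\lambda)$, so it contains one of the axes, and its
projection to the other axis is dense.

Hence the pairs $(x,-x')$, $x\in\Omega_r$, become uniformly distributed in
$[0,1]\times[0,M]$. By Theorem~\ref{main}, the compact set
$[0,1]\times F_\beta$ can be covered by finitely many boxes of arbitrarily
small total area. The assertion follows.
\end{proof}

\begin{remark}
Schmidt \cite{Sch80} conjectured that every $x\in\Q(\beta)\cap[0,1)$ has an
eventually periodic expansion. The last theorem does not decide this. It shows
that, if the conjecture holds, then all orbits end up in a set of density zero.
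We also leave open Question~1 of \cite{LS}, which asks whether every invariant
probability measure completely singular with respect to the Haar measure is the
image under $\varphi$ of an invariant probability measure.
\end{remark}

\end{document}
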